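# Effective Dynamics for Weakly Interacting Bosons at High Density from Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Bose gas on a three-dimensional torus, with coupling constant equal to the inverse density. Ferretti and Koskinen proved that, for nearly coherent initial states, the one-particle reduced density matrix follows the Hartree evolution when first the volume and then the density diverge. We give a short proof of their theorem, valid on every compact time interval. Both the many-body state and the Hartree solution are compared with an explicit phase rotation of the initial order parameter. One Grönwall estimate, based on energy conservation and the continuity equation, covers both comparisons. No fluctuation generator and no pointwise bound on the Hartree solution are needed.

*Keywords: Effective Bosonic Dynamics, Hartree Equation, High-Density Limit, Modulated Energy.*

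*MSC 2020: 35Q40; 35Q55; 81V70; 81V73; 82C10.*

## 1. Introduction

When almost all particles of a Bose gas occupy one wave function, one expects a closed equation for that function to describe the gas. For weak interactions at high density, this is the Hartree equation. Most derivations keep the volume of order one. In the thermodynamic limit, however, the number of particles outside the condensate grows with the volume, so every estimate has to be extensive. Ferretti and Koskinen [FK] obtained a derivation in which the volume diverges before the density does.

*Our contribution.* We prove the main result of [FK], their Theorem 2.3, by an elementary argument that uses none of their lemmas.

We first describe the model, then discuss earlier work, and finally explain the idea of the proof.

### 1.1. The Model

Let $\Lambda_L=\mathbb R^3/L\mathbb Z^3$ with $L\ge1$, and let $\varrho>0$ be the density. The $N$-body Hamiltonian is

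$$H^N_{\varrho,L}=-\sum_{i=1}^N\Delta_{x_i}+\frac1\varrho\sum_{i<j}V_L(x_i-x_j),\qquad V_L(x)=\sum_{k\in\mathbb Z^3}V_\infty(x+kL),$$

acting on symmetric functions in $L^2(\Lambda_L^N)$. The function $V_\infty$ is continuous and radial, with $0\le V_\infty(y)\le C(1+|y|)^{-3-\delta}$ for some $C,\delta>0$. Thus $V_L$ is even, and

$$V_L\ge0,\qquad \|V_L\|_1=\hat V_\infty(0)=:\mathfrak b,\qquad \sup_{L\ge1}\big(\|V_L\|_\infty+\|V_L\|_2\big)<\infty. \tag{1.1}$$

We need no condition on the decay or the sign of $\hat V_\infty$.

The order parameter evolves by the Hartree equation

$$i\partial_t\Psi^t_{\varrho,L}=-\Delta\Psi^t_{\varrho,L}+\tfrac1\varrho\big(V_L*|\Psi^t_{\varrho,L}|^2\big)\Psi^t_{\varrho,L},\qquad \Psi^0_{\varrho,L}=\Psi_{\varrho,L}\in H^2(\Lambda_L). \tag{1.2}$$

This flow conserves the $L^2$-norm and the energy

$$\mathscr E_{\varrho,L}[f]=\|\nabla f\|_2^2+\frac1{2\varrho}\int_{\Lambda_L}(V_L*|f|^2)\,|f|^2 .$$

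For fixed $\varrho$ and $L$, equation (1.2) has a unique global solution in $C^0([0,\infty),H^2)\cap C^1([0,\infty),L^2)$. Indeed, the nonlinearity is locally Lipschitz on $H^2$. The Leibniz rule and $\|\nabla f\|_2^2\le\|f\|_2\|\Delta f\|_2$ give $\|(V_L*|f|^2)f\|_{H^2}\le C\|V_L\|_\infty\|f\|_2^2\|f\|_{H^2}$, which excludes blow-up. The solutions considered in [FK] belong to this class.

### 1.2. Background and Related Works

**Coherent states.** The coherent-state approach to the mean-field limit goes back to Hepp [He] and Ginibre and Velo [GV]. Rodnianski and Schlein [RS] obtained rates from the expected number of fluctuations. Benedikter, de Oliveira and Schlein [BOS] estimated this number together with the energy of the fluctuations.

**Large volumes.** Deckert, Fröhlich, Pickl and Pizzo [DFPP] and Petrat, Pickl and Soffer [PPS] treated the coupling $1/\varrho$ when the volume is small compared with the density. This restriction is absent from [FK], whose proof has two stages.

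- Weighted $\ell_1$-norms of the Fourier coefficients of the Hartree solution are propagated for a limited time. This bounds the solution and its Laplacian pointwise.
- These bounds are used to estimate the generator of the fluctuation dynamics, its commutator with the number operator, and its time derivative.

Ferretti [F] has recently extended the result to every compact time interval, so the absence of a time restriction below is not new. That work keeps both stages and extends the control of the Hartree flow to all times. Our proof of the theorem needs neither stage.

**Ideas used here.** Approximating a slowly varying solution by the flow without kinetic term is a known device for one-body equations; see [CCT] and, for large-volume Hartree equations, [DFPP] and [LPS, Appendix B]. We apply it directly to the many-body state. Our functional is a modulated energy in the spirit of Brenier [Br]; see [CSWZ] for a use of that method in many-body quantum dynamics. Two elementary estimates in Proposition 3.2 are of the same kind as those in [BOS] and [FK, Proposition 3.1]. The pairing term is bounded through the commutation relations, and the cubic term through the positivity of the potential.

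### 1.3. Outline of the Strategy

The hypotheses of [FK] force the kinetic energy per particle of $\Psi_{\varrho,L}$ to vanish in the limit. We therefore take as a reference the function

$$e^{-itU}\Psi_{\varrho,L},\qquad U=\tfrac1\varrho V_L*|\Psi_{\varrho,L}|^2 .$$

Its modulus does not depend on time, so neither its supremum nor its mean-field potential $U$ has to be propagated.

We then treat $U$ as a local chemical potential, and subtract from the energy the integral of $U$ against the particle density. This cancels the terms linear in the fluctuations. What remains controls the kinetic energy and the two-particle fluctuations. Its time derivative is a single current term, because the interaction commutes with the density.

The computation applies equally to the annihilation operators and to the Hartree solution. Both evolutions therefore stay close to the reference, and hence to each other.

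Section 2 states the results. Section 3 collects the identities shared by the two evolutions, and Section 4 completes the proof. Appendix A, which the theorem does not use, recovers the precise rate recorded in [FK].

## 2. Setting and Statement of Results

### 2.1. Second Quantisation

Let $\mathcal F$ be the symmetric Fock space over $L^2(\Lambda_L)$ and $\mathcal N$ its number operator. We set

$$(a_x\psi)^{(N)}=\sqrt{N+1}\,\psi^{(N+1)}(x,\cdot),\qquad a(g)=\int\overline{g(x)}\,a_x\,dx,$$

so that $[a(g),a^*(g)]=\|g\|_2^2$ and $\mathbb E_\psi[\mathcal N]=\int\|a_x\psi\|^2dx$. The Hamiltonian $\mathcal H_{\varrho,L}=\bigoplus_NH^N_{\varrho,L}$ has the quadratic form

$$\mathcal H_{\varrho,L}[\psi]=\int\|\nabla_xa_x\psi\|^2dx+\frac1{2\varrho}\iint V_L(x-y)\,\|a_xa_y\psi\|^2dx\,dy .$$

The Weyl operator $\mathcal W(f)=e^{a^*(f)-a(f)}$ satisfies $\mathcal W(f)^*a_x\mathcal W(f)=a_x+f(x)$. The number of fluctuations of $\psi$ around $f$ is therefore

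$$\mathbb E_{\mathcal W(f)^*\psi}[\mathcal N]=\int\|(a_x-f(x))\psi\|^2dx. \tag{2.1}$$

The normalised one-particle reduced density matrix $\gamma^{(1)}_\psi$ has kernel $\langle a_y\psi,a_x\psi\rangle/\mathbb E_\psi[\mathcal N]$. Its translation average $\langle\gamma^{(1)}_\psi\rangle$ has kernel $L^{-3}\int\gamma^{(1)}_\psi(x+z,y+z)\,dz$.

### 2.2. The Initial States

Let $\varphi^0_{\varrho,L}=\mathcal W(\Psi_{\varrho,L})\xi_{\varrho,L}$ be a unit vector with finite expected energy and particle number. Its evolution is $\varphi^t_{\varrho,L}=e^{-it\mathcal H_{\varrho,L}}\varphi^0_{\varrho,L}$. Omitting the indices $\varrho,L$ on the left, we define

$$\mathfrak n=\frac{\mathbb E_{\xi_{\varrho,L}}[\mathcal N]}{\varrho L^3},\qquad \mathfrak e=\frac{\big|\mathcal H_{\varrho,L}[\varphi^0_{\varrho,L}]-\mathscr E_{\varrho,L}[\Psi_{\varrho,L}]\big|}{\varrho L^3},\qquad \mathfrak k=\frac{\|\nabla\Psi_{\varrho,L}\|_2^2}{\varrho L^3}.$$

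We rescale the order parameter by setting $u^t=\varrho^{-1/2}\Psi^t_{\varrho,L}$, and write

$$u^0(x)=\sigma\sum_{k\in\mathbb Z^3}\alpha(k)\,e^{2\pi ik\cdot x/L},\qquad \sigma=\frac{\|\Psi_{\varrho,L}\|_2}{\sqrt{\varrho L^3}},\qquad S^0=\sigma\|\alpha\|_{\ell_1}.$$

In particular, $\|\alpha\|_{\ell_2}=1$.

For a quantity $X$ depending on $\varrho$ and $L$, the notation $X\to c$ means $\lim_{\varrho\to\infty}\limsup_{L\to\infty}|X-c|=0$. A statement holds *eventually* if it holds for all large $\varrho$ and all $L\ge L_0(\varrho)$.

### 2.3. Main Results

The assumptions are numbered as in [FK].

**Assumption 1.** One has $\sigma\to1$, and there is $\Psi\in H^1(\Lambda_1)$ of unit $L^2$-norm such that

$$\bigg\|\frac{\Psi_{\varrho,L}}{\|\Psi_{\varrho,L}\|_2}-L^{-3/2}\Psi(\cdot/L)\bigg\|_{H^1(\Lambda_L)}\to0 .$$

**Assumption 2.** One has $\mathfrak n\to0$ and $\mathfrak e\to0$.

In the terminology of [FK], the second condition is energy quasi-self-consistency. The first is part of the requirement that $\xi_{\varrho,L}$ be a quasi-vacuum state. That requirement also includes a variance condition, which we do not need.

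**Assumption 3.** One has $\big\|\gamma^{(1)}_{\varphi^0_{\varrho,L}}-\langle\gamma^{(1)}_{\varphi^0_{\varrho,L}}\rangle\big\|_{\mathrm{HS}}\to0$.

**Assumption 4.** One has $\displaystyle\lim_{R\to\infty}\limsup_{\varrho\to\infty}\limsup_{L\to\infty}\sum_{|k|>R}|\alpha(k)|=0$.

**Assumption 5.** For some $c>0$, one has $\displaystyle\limsup_{\varrho\to\infty}\limsup_{L\to\infty}\sum_{|k|>cL}\frac{|k|^2}{L^2}|\alpha(k)|<\infty$.

The basic estimate holds at finite $\varrho$ and $L$, without any of these assumptions.

**Lemma 2.1.** *Let $T>0$ and suppose $\|u^0\|_\infty+\|\nabla u^0\|_\infty\le M$. There is a constant $C$, depending only on $M$, $T$ and $V_\infty$, such that for all $t\in[0,T]$*

$$\frac1{\varrho L^3}\int\big\|\big(a_x-\Psi^t_{\varrho,L}(x)\big)\varphi^t_{\varrho,L}\big\|^2dx\le C\varepsilon,\qquad \varepsilon:=\sqrt{\mathfrak n}+\mathfrak n+\mathfrak e+\mathfrak k+\frac1\varrho. \tag{2.2}$$

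**Theorem 2.2.** *Under Assumptions 1, 2, 4 and 5, for every $T>0$,*

$$\lim_{\varrho\to\infty}\limsup_{L\to\infty}\sup_{t\in[0,T]}\bigg\|\gamma^{(1)}_{\varphi^t_{\varrho,L}}-\frac{|\Psi^t_{\varrho,L}\rangle\langle\Psi^t_{\varrho,L}|}{\|\Psi^t_{\varrho,L}\|_2^2}\bigg\|_{\mathrm{HS}}=0. \tag{2.3}$$

*The same holds in trace norm. If Assumption 3 also holds, then $S^0\to1$.*

**Remark 2.1.** This contains [FK, Theorem 2.3], which asserts the convergence at each fixed $t\in[0,T]$ for

$$T<T_*:=\Big(2\mathfrak b\,\limsup_{\varrho\to\infty}\limsup_{L\to\infty}\,(S^0)^2\Big)^{-1}.$$

There, the conclusion $S^0\to1$ serves to enlarge $T_*$. In our proof of (2.3), Assumptions 1, 4 and 5 enter only through $\sigma\to1$, $\mathfrak k\to0$ and an eventual bound on $\|u^0\|_\infty+\|\nabla u^0\|_\infty$.

**Remark 2.2.** The proof bounds the norm in (2.3) eventually by $C\sqrt\varepsilon$. The rate recorded after the theorem in [FK] is the same without the term $\mathfrak k$. Appendix A removes that term for $T<T_*$.

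### Notation Adopted

We write $V=V_L$. Spatial integrals are over $\Lambda_L$, and inner products are antilinear in the first argument. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle_2$ refer to functions on $\Lambda_L$. From now on, $C$ denotes constants that depend only on $M$, $T$ and $V_\infty$.

## 3. Common Structure of the Two Dynamics

We treat two cases at once.

- **(Q)** The Hilbert space is $\mathcal F$, the vector is $\varphi=\varphi^t_{\varrho,L}$, and $A_x=\varrho^{-1/2}a_x$.
- **(H)** The Hilbert space is $\mathbb C$, the vector is $\varphi=1$, and $A_x$ is multiplication by the number $u^t(x)$.

In case (Q), we assume for now that $\varphi^0_{\varrho,L}$ is *regular*, meaning that it lies in a bounded spectral subspace of $\mathcal H_{\varrho,L}+\mathcal N$. Then $\varphi$ has finitely many non-zero sectors, each smooth in time with values in $H^2$. This justifies the differentiations below. The restriction is removed in the proof of Lemma 2.1.

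In both cases, set

$$K=\int\|\nabla_xA_x\varphi\|^2dx,\qquad I=\frac12\iint V(x-y)\|A_xA_y\varphi\|^2dx\,dy,$$

$$m(x)=\langle\varphi,A_x\varphi\rangle,\qquad J(x)=\int V(x-y)\langle A_y\varphi,A_xA_y\varphi\rangle\,dy .$$

**Proposition 3.1.** *In both cases the energy $E=K+I$ is conserved. For every real $g\in W^{1,\infty}(\Lambda_L)$,*

$$\frac d{dt}\int g(x)\|A_x\varphi\|^2dx=2\,\mathrm{Im}\int\nabla g(x)\cdot\langle A_x\varphi,\nabla_xA_x\varphi\rangle\,dx. \tag{3.1}$$

*In particular, the mass $\int\|A_x\varphi\|^2dx$ is conserved. Moreover, $m\in C^0_tH^2\cap C^1_tL^2$ and*

$$i\partial_tm=-\Delta m+J. \tag{3.2}$$

*Proof.* In case (H), $E=\varrho^{-1}\mathscr E_{\varrho,L}[\Psi^t_{\varrho,L}]$. Equation (3.2) is the Hartree equation, and (3.1) is its continuity equation.

In case (Q), $E=\varrho^{-1}\mathcal H_{\varrho,L}[\varphi]$. In each sector, $\sum_jg(x_j)$ commutes with the interaction, so (3.1) follows by one integration by parts in the kinetic term. Separating the first particle in $H^{N+1}_{\varrho,L}$ gives

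$$[A_x,\mathcal H_{\varrho,L}]=-\Delta_xA_x+\int V(x-y)A_y^*A_yA_x\,dy .$$

The expectation of this identity is (3.2). ∎

We next expand $I$ and $J$, at a fixed time, around a function $v$ with $\|v\|_\infty\le M$. Define

$$U=V*|v|^2,\qquad b_x=A_x-v(x),\qquad w(x)=\langle\varphi,b_x\varphi\rangle=m(x)-v(x),$$

$$d_{xy}=A_xA_y-v(x)v(y)=v(x)b_y+v(y)b_x+b_xb_y. \tag{3.3}$$

The one- and two-particle deviations from $v$ are measured by

$$n=\int\|b_x\varphi\|^2dx,\qquad D=\iint V(x-y)\|d_{xy}\varphi\|^2dx\,dy .$$

Note that $\|w\|_2^2\le n$.

**Proposition 3.2.** *In both cases,*

$$I=\tfrac12\int U|v|^2+2\,\mathrm{Re}\langle Uv,w\rangle_2+\mathrm{Re}\langle v,p\rangle_2+\tfrac12D, \tag{3.4}$$

$$J=Um+2\big(V*\mathrm{Re}(\bar vw)\big)v+p+q, \tag{3.5}$$

*where the functions $p$ and $q$ satisfy*

$$\|p\|_1\le C\big(n+L^3/\varrho\big),\qquad \|q\|_1\le C(n+D). \tag{3.6}$$

*Proof.* Put

$$p(x)=\int V(x-y)\,\overline{v(y)}\,\langle\varphi,b_xb_y\varphi\rangle\,dy,\qquad q(x)=\int V(x-y)\,\langle b_y\varphi,d_{xy}\varphi\rangle\,dy .$$

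Substituting $A_xA_y=v(x)v(y)+d_{xy}$ and $A_y=v(y)+b_y$, we find

$$\|A_xA_y\varphi\|^2=|v(x)v(y)|^2+2\,\mathrm{Re}\Big[\overline{v(x)v(y)}\,\langle\varphi,d_{xy}\varphi\rangle\Big]+\|d_{xy}\varphi\|^2,$$

$$\langle A_y\varphi,A_xA_y\varphi\rangle=v(x)|v(y)|^2+v(x)v(y)\overline{w(y)}+\overline{v(y)}\,\langle\varphi,d_{xy}\varphi\rangle+\langle b_y\varphi,d_{xy}\varphi\rangle .$$

By (3.3), $\langle\varphi,d_{xy}\varphi\rangle=v(x)w(y)+v(y)w(x)+\langle\varphi,b_xb_y\varphi\rangle$. Integrating against the even function $V$ gives (3.4) and (3.5).

Since $V\ge0$, the Cauchy–Schwarz inequality gives $\|q\|_1\le\sqrt{\mathfrak b\,nD}$.

To bound $p$, write $b(g)=\int\overline{g(y)}\,b_y\,dy$. Then

$$\|b(g)^*\varphi\|\le\|b(g)\varphi\|+\varrho^{-1/2}\|g\|_2 .$$

In case (Q) this follows from $[b(g),b(g)^*]=\|g\|_2^2/\varrho$. In case (H) it holds because $b(g)$ is a number. With $g_x=V(x-\cdot)\,v$ and $\beta(x)=\|b_x\varphi\|$, we obtain

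$$|p(x)|=|\langle b(g_x)^*\varphi,b_x\varphi\rangle|\le M\Big((V*\beta)(x)+\varrho^{-1/2}\|V\|_2\Big)\beta(x).$$

Since $\|\beta\|_2^2=n$, this yields $\|p\|_1\le M\mathfrak b\,n+M\|V\|_2\sqrt{nL^3/\varrho}$. Now (3.6) follows from (1.1). ∎

## 4. Growth Control of Fluctuations

Assume $\|u^0\|_\infty+\|\nabla u^0\|_\infty\le M$. We apply Proposition 3.2 with

$$v=v^t:=e^{-itU}u^0,\qquad U=V*|u^0|^2=V*|v^t|^2 .$$

We have $\nabla U=2V*\mathrm{Re}(\overline{u^0}\,\nabla u^0)$ and $\nabla v^t=e^{-itU}(\nabla u^0-itu^0\nabla U)$. As $\|\nabla u^0\|_2^2=L^3\mathfrak k$, Young's inequality gives, for $t\in[0,T]$,

$$\|v^t\|_\infty\le M,\qquad \|U\|_\infty+\|\nabla U\|_\infty\le C,\qquad \|\nabla U\|_2^2+\|\nabla v^t\|_2^2\le CL^3\mathfrak k. \tag{4.1}$$

**Lemma 4.1.** *In both cases (Q) and (H), $n(t)\le CL^3\varepsilon$ for all $t\in[0,T]$.*

*Proof.* Consider the modulated energy

$$F(t)=E-\int U(x)\|A_x\varphi\|^2dx+\frac12\int U|u^0|^2 .$$

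*Step 1: $F$ and $n$ control $K$ and $D$.* Expanding $A_x=v(x)+b_x$ gives

$$\int U\|A_x\varphi\|^2dx=\int U|v|^2+2\,\mathrm{Re}\langle Uv,w\rangle_2+\int U\|b_x\varphi\|^2dx. \tag{4.2}$$

Insert (3.4) and (4.2) into $F$, recalling that $|v|=|u^0|$. The constant terms and the terms linear in $w$ cancel, leaving

$$F=K+\tfrac12D+\mathrm{Re}\langle v,p\rangle_2-\int U\|b_x\varphi\|^2dx .$$

Hence, by (3.6) and (4.1),

$$K+D\le C\big(|F|+n+L^3\varepsilon\big). \tag{4.3}$$

*Step 2: the derivative of $F$.* Only the middle term in the definition of $F$ depends on time. Apply (3.1) with $g=U$, and use $\|A_x\varphi\|^2\le2M^2+2\|b_x\varphi\|^2$ together with (4.1):

$$|\dot F|\le K+\int|\nabla U|^2\,\|A_x\varphi\|^2dx\le K+C\big(n+L^3\varepsilon\big). \tag{4.4}$$

*Step 3: the derivative of $n$.* In the identity

$$n=\int\|A_x\varphi\|^2dx+\|v\|_2^2-2\,\mathrm{Re}\langle v,m\rangle_2,$$

the first two terms on the right are constant. From $i\partial_tv=Uv$, (3.2) and (3.5), we get

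$$i\frac d{dt}\langle v,m\rangle_2=\langle\nabla v,\nabla m\rangle_2+2\int\big(V*\mathrm{Re}(\bar vw)\big)|v|^2+\langle v,p+q\rangle_2 .$$

The middle term is real, so

$$\dot n=-2\,\mathrm{Im}\big[\langle\nabla v,\nabla m\rangle_2+\langle v,p+q\rangle_2\big].$$

Since $\|\nabla m\|_2^2\le K$, the bounds (3.6) and (4.1) give

$$|\dot n|\le C\big(K+D+n+L^3\varepsilon\big). \tag{4.5}$$

*Step 4: conclusion.* By (4.3)–(4.5), $|\dot F|+|\dot n|\le C(|F|+n+L^3\varepsilon)$. Grönwall's lemma yields

$$|F(t)|+n(t)\le C\big(|F(0)|+n(0)+L^3\varepsilon\big),\qquad t\in[0,T].$$

It remains to bound the initial values. Let $E_0=\varrho^{-1}\mathscr E_{\varrho,L}[\Psi_{\varrho,L}]=L^3\mathfrak k+\frac12\int U|u^0|^2$. At $t=0$, identity (4.2) gives

$$F(0)=(E-E_0)+L^3\mathfrak k-2\,\mathrm{Re}\langle Uu^0,w\rangle_2-\int U\|b_x\varphi\|^2dx .$$

Therefore

$$|F(0)|\le|E-E_0|+L^3\mathfrak k+C\sqrt{L^3n(0)}+Cn(0).$$

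In case (Q), $n(0)=L^3\mathfrak n$ by (2.1), and $|E-E_0|=L^3\mathfrak e$. In case (H), both quantities are zero. In either case, $|F(0)|+n(0)\le CL^3\varepsilon$. ∎

*Proof of Lemma 2.1.* Suppose first that $\varphi^0_{\varrho,L}$ is regular. The two cases of Lemma 4.1 state that

$$\int\big\|\big(\varrho^{-1/2}a_x-v^t(x)\big)\varphi^t_{\varrho,L}\big\|^2dx\le CL^3\varepsilon,\qquad \|u^t-v^t\|_2^2\le CL^3\varepsilon .$$

The triangle inequality gives (2.2).

For a general initial state, apply this bound to the normalisation of $\mathbf 1(\mathcal H_{\varrho,L}+\mathcal N\le j)\,\varphi^0_{\varrho,L}$, and let $j\to\infty$ at fixed $\varrho,L$. These vectors converge in the form norm of $\mathcal H_{\varrho,L}+\mathcal N$, which the evolution preserves. Both sides of (2.2) are continuous in that norm, and $C$ does not depend on $j$. ∎

*Proof of Theorem 2.2.* We first check that Lemma 2.1 applies. Since $|\alpha(k)|\le1$, Assumption 4 shows that $\|\alpha\|_{\ell_1}$ is eventually bounded. By Assumption 5, so is

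$$\sum_k\frac{|k|^2}{L^2}|\alpha(k)|\le c^2\|\alpha\|_{\ell_1}+\sum_{|k|>cL}\frac{|k|^2}{L^2}|\alpha(k)|. \tag{4.6}$$

As $2|k|/L\le1+|k|^2/L^2$ and $\sigma\to1$, there is $M$ such that $\|u^0\|_\infty+\|\nabla u^0\|_\infty\le M$ eventually.

The gradient of $L^{-3/2}\Psi(\cdot/L)$ has $L^2$-norm $L^{-1}\|\nabla\Psi\|_{L^2(\Lambda_1)}$. Assumption 1 therefore gives $\mathfrak k\to0$. With Assumption 2, we conclude that $\varepsilon\to0$.

The passage to the density matrix is standard (cf. [KP]). Write $\varphi=\varphi^t_{\varrho,L}$ and $\gamma=\gamma^{(1)}_\varphi$, and let $\Pi$ be the projection onto $\Psi^t_{\varrho,L}$. Regard $x\mapsto a_x\varphi$ as a vector $\Xi\in L^2(\Lambda_L)\otimes\mathcal F$. Conservation of $\mathcal N$ and (2.1) at $t=0$ give

$$\|\Xi\|=\mathbb E_{\varphi^0_{\varrho,L}}[\mathcal N]^{1/2}\ge\sqrt{\varrho L^3}\,\big(\sigma-\sqrt{\mathfrak n}\big).$$

The projection $(1-\Pi)\otimes1$ annihilates $\Psi^t_{\varrho,L}\otimes\varphi$. Using $\mathrm{Tr}\,\gamma^2\le1$ and Lemma 2.1, we obtain eventually, for all $t\in[0,T]$,

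$$\|\gamma-\Pi\|_{\mathrm{HS}}^2\le2\,\mathrm{Tr}\big[(1-\Pi)\gamma\big]=\frac{2\|((1-\Pi)\otimes1)\Xi\|^2}{\|\Xi\|^2}\le\frac{2\|\Xi-\Psi^t_{\varrho,L}\otimes\varphi\|^2}{\|\Xi\|^2}\le C\varepsilon. \tag{4.7}$$

This proves (2.3). The operator $\gamma-\Pi$ has trace zero and at most one negative eigenvalue. Its trace norm is therefore at most twice its Hilbert–Schmidt norm.

Finally, suppose that Assumption 3 holds. By (2.3) at $t=0$ and Assumption 1, the Hilbert–Schmidt distance between $\gamma^{(1)}_{\varphi^0_{\varrho,L}}$ and the projection onto $L^{-3/2}\Psi(\cdot/L)$ tends to zero. The map $\gamma\mapsto\gamma-\langle\gamma\rangle$ deletes the diagonal in the Fourier basis, so it is a Hilbert–Schmidt contraction. Assumption 3 then forces

$$\sum_{k\ne k'}|\hat\Psi(k)|^2\,|\hat\Psi(k')|^2=0 .$$

Thus $\Psi$ has exactly one non-zero Fourier coefficient, which has modulus one. Assumption 1 gives $\alpha(k)\to\hat\Psi(k)$ for each $k$, and Assumption 4 controls the tails. Hence $\|\alpha\|_{\ell_1}\to1$, and so $S^0\to1$. ∎

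## Appendix A. Refinement of the Rate of Convergence

Here we remove $\mathfrak k$ from the rate on the time interval of [FK], by expanding around the Hartree solution itself. This requires pointwise bounds on that solution, which we derive as in [FK, Section 5.3]. The generator is still not needed. We use instead the two solutions of the linearised equation that come from phase and time translations, a device familiar from modulation theory [We].

Let $\mathfrak A$ be the algebra of functions $f=\sum_kf_ke^{2\pi ik\cdot x/L}$ with $\|f\|_{\mathfrak A}=\sum_k|f_k|<\infty$.

**Proposition A.1.** *Let Assumptions 1, 2, 4 and 5 hold and, as in [FK], let $t\mapsto u^t$ belong to $C^1([0,\infty),\mathfrak A)$. If $T<T_*$, then (2.2) and (4.7) hold eventually with $\varepsilon$ replaced by $\varepsilon'=\sqrt{\mathfrak n}+\mathfrak n+\mathfrak e+1/\varrho$, and with constants independent of $\varrho$ and $L$.*

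*Proof.* On $\mathfrak A$, the group $e^{it\Delta}$ is isometric and convolution with $V$ has norm at most $\mathfrak b$. Duhamel's formula for $u^t$ and for $\dot u^t$ gives

$$\|u^t\|_{\mathfrak A}\le S^0+\mathfrak b\int_0^t\|u^s\|_{\mathfrak A}^3\,ds,\qquad \|\dot u^t\|_{\mathfrak A}\le\|\dot u^0\|_{\mathfrak A}+3\mathfrak b\int_0^t\|u^s\|_{\mathfrak A}^2\|\dot u^s\|_{\mathfrak A}\,ds .$$

The first inequality implies $\|u^t\|_{\mathfrak A}^2\le(S^0)^2/\big(1-2\mathfrak b(S^0)^2t\big)$ while the denominator is positive. Moreover, $\|\dot u^0\|_{\mathfrak A}\le\|\Delta u^0\|_{\mathfrak A}+\mathfrak b(S^0)^3$ is eventually bounded, by (4.6). By Grönwall's lemma, there is $M$ such that eventually $\|u^t\|_\infty+\|\dot u^t\|_\infty\le M$ on $[0,T]$.

As before, we may assume that the initial state is regular. Apply Proposition 3.2 in case (Q), now with $v=u^t$. Subtracting the Hartree equation from (3.2) and using (3.5) gives

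$$i\dot w=\mathcal Lw+p+q,\qquad \mathcal Lf:=(-\Delta+U)f+2\big(V*\mathrm{Re}(\bar vf)\big)v .$$

The real-linear operator $\mathcal L$ is symmetric for $\mathrm{Re}\langle\cdot,\cdot\rangle_2$. Both $f=-iv$ and $f=\dot v$ lie in $C^0_tL^2\cap C^1_tH^{-2}$ and solve $i\dot f=\mathcal Lf$. Since $w\in C^0_tH^2\cap C^1_tL^2$, for these two functions

$$\frac d{dt}\mathrm{Re}\langle if,w\rangle_2=\mathrm{Re}\langle\mathcal Lf,w\rangle_2-\mathrm{Re}\langle f,\mathcal Lw+p+q\rangle_2=-\mathrm{Re}\langle f,p+q\rangle_2 .$$

Set $X=2\,\mathrm{Re}\langle v,w\rangle_2$ and $Y=2\,\mathrm{Re}\langle i\dot v,w\rangle_2$. By (3.6) and $\|w\|_2^2\le n$,

$$|\dot X|+|\dot Y|\le C\big(n+D+L^3/\varrho\big),\qquad |X(0)|+|Y(0)|\le CL^3\sqrt{\mathfrak n}. \tag{A.1}$$

The quantity $n+X=\int\|A_x\varphi\|^2dx-\|v\|_2^2$ is constant. Expanding $K$ around $v$, and using (3.4) and the conservation of both energies, we also find

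$$E-E_0=Y+\int\|\nabla_xb_x\varphi\|^2dx+\tfrac12D+\mathrm{Re}\langle v,p\rangle_2 .$$

These two identities and (3.6) imply $n+D\le C(|X|+|Y|+L^3\varepsilon')$. Inserting this into (A.1) and applying Grönwall's lemma gives $|X|+|Y|\le CL^3\varepsilon'$. Hence $n\le CL^3\varepsilon'$, which is the refined form of (2.2). The derivation of (4.7) is unchanged. ∎

## References

[BOS] N. Benedikter, G. de Oliveira, B. Schlein, *Quantitative derivation of the Gross–Pitaevskii equation*, Comm. Pure Appl. Math. 68 (2015), 1399–1482.

[Br] Y. Brenier, *Convergence of the Vlasov–Poisson system to the incompressible Euler equations*, Comm. Partial Differential Equations 25 (2000), 737–754.

[CCT] M. Christ, J. Colliander, T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.

[CSWZ] X. Chen, S. Shen, J. Wu, Z. Zhang, *The derivation of the compressible Euler equation from quantum many-body dynamics*, arXiv:2112.14897.

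[DFPP] D.-A. Deckert, J. Fröhlich, P. Pickl, A. Pizzo, *Dynamics of sound waves in an interacting Bose gas*, Adv. Math. 293 (2016), 275–323; arXiv:1406.1590.

[F] D. Ferretti, *Locally uniform-in-time control for the effective dynamics of weakly interacting bosons in the iterated high-density thermodynamic limit*, arXiv:2612.11427.

[FK] D. Ferretti, K. Koskinen, *Effective dynamics for weakly interacting bosons in an iterated high-density thermodynamic limit*, arXiv:2510.00839.

[GV] J. Ginibre, G. Velo, *The classical field limit of scattering theory for non-relativistic many-boson systems. I*, Comm. Math. Phys. 66 (1979), 37–76.

[He] K. Hepp, *The classical limit for quantum mechanical correlation functions*, Comm. Math. Phys. 35 (1974), 265–277.

[KP] A. Knowles, P. Pickl, *Mean-field dynamics: singular potentials and rate of convergence*, Comm. Math. Phys. 298 (2010), 101–138.

[LPS] J. Lampart, P. Pickl, S. Spruck, *Effective dynamics for the Bose polaron in the large-volume mean-field limit*, arXiv:2604.11976.

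[PPS] S. Petrat, P. Pickl, A. Soffer, *Derivation of the Bogoliubov time evolution for a large volume mean-field limit*, Ann. Henri Poincaré 21 (2020), 461–498.

[RS] I. Rodnianski, B. Schlein, *Quantum fluctuations and rate of convergence towards mean field dynamics*, Comm. Math. Phys. 291 (2009), 31–61.

[We] M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.
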